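\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dPr}{d_{\mathrm{Pr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
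\newtheorem{example}{Example}

\title{Non-linear Crump--Mode--Jagers trees\\ from any number of ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foutel-Rodier and Schertzer proved a law of large numbers for the trees of a Crump--Mode--Jagers process with interaction, when the number of ancestors equals the scale $N$ of the interaction. We extend it to any number of ancestors up to order $N$, including a single one. With $o(N)$ ancestors the genealogy, seen after a random time shift, converges locally to a non-linear tree with an infinite ancestral line. This tree is driven by a solution of the limiting equation on the whole real line. We classify these solutions and determine which one the early randomness selects. The hypotheses involve only the mean of the reproduction process, so that no $x\log x$ condition is needed. In the original regime we identify the limit points with no density or Lipschitz assumption. Under a second moment and a Lipschitz condition, we show that a tree converges in total variation at the optimal rate $N^{-1/2}$.
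\end{abstract}

\section{Introduction}

\subsection{Motivation}

In a Crump--Mode--Jagers (CMJ) process, each individual has children at the ages given by an arbitrary point process. Foutel-Rodier and Schertzer \cite{FS} introduced interaction into this model by keeping each birth with a probability that depends on the age structure of the population, normalised by a large parameter $N$. This accounts for the depletion of susceptibles during an epidemic, and for the way a population reacts to an outbreak. Their main theorem is a propagation of chaos \cite{Sznitman} for genealogies: the empirical measure of the trees of $N$ ancestors converges to the law of a time-inhomogeneous branching process, the \emph{non-linear CMJ tree}.

That theorem starts when the population is already of order $N$, with a prescribed age structure. An outbreak, however, begins with a few cases. It then needs a time of order $\log N$ to feel the interaction, and estimates on bounded time intervals do not reach that far. For Markov models, one recovers the deterministic limit after a random time shift \cite{BHKK,BCK}. For general point processes, the closest result we know is that of Barbour and Reinert \cite{BR}. It describes the number of susceptibles when depletion is the only interaction, and requires second moments and a lower bound on the density of the generation time. Duchamps, Foutel-Rodier and Schertzer \cite{DFS} asked what happens from a few individuals when the contact rate varies in time. The solutions on the real line are then no longer translates of one another, and the problem is to describe them and to find which one is selected. They also asked for a speed of convergence.

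Our main result is the law of large numbers for trees, with the general interaction of \cite{FS}, from any number $n=o(N)$ of ancestors. Under the assumptions of \cite{FS}, all we add is that the ancestors can reproduce and that a small population is supercritical. We answer the selection question of \cite{DFS} for interactions whose dependence on time begins at a given date. We also strengthen the theorem of \cite{FS} in its own regime, by weakening its hypotheses and by giving an optimal rate. Rates and central limit theorems for interacting branching systems are known in Markovian settings \cite{FHJK,FM,CRT}. They rest on stochastic calculus, which is not available for a general reproduction process.

\subsection{The pruned forest}

We use the model of \cite{FS}, except that the number of ancestors is a free parameter. Let $\cP$ be a point process on $(0,\infty)$, possibly with multiple atoms, and let $\tau(\diff a)=\E[\cP(\diff a)]$. Individuals are labelled by the non-empty words of $\cU=\bigcup_{k\ge0}\N^k$. Each word $v$ carries a copy $\cP_v$ of $\cP$ and a uniform \emph{mark} $\omega_v\in[0,1]$. The \emph{ancestors} are the words $1,\dots,n$, where $n=n_N\ge1$. Ancestor $i$ is born at time $\sigma_i$, where $-\sigma_i$ has a density $g$ on $(0,\infty)$. All these variables are independent.

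We erase the atoms of $\cP_i$ that would give births at non-positive times. The children of an ancestor are then born with intensity
\[
 h(t)=\int_{(t,\infty)}g(a-t)\,\tau(\diff a),\qquad t>0.
\]
If $a$ is the $j$-th smallest atom of $\cP_v$, we set $\sigma_{vj}=\sigma_v+a$. If there is no such atom, $\sigma_{vj}=\infty$. The following is assumed throughout.

\begin{assumption}\label{A1}
For every $t>0$, $\tau((0,t])<\infty$ and $\int_0^th(s)\,\diff s<\infty$.
\end{assumption}

The measure $U=\sum_{k\ge0}\tau^{*k}$ is then locally finite, and the descendants of an ancestor are born with the locally integrable intensity $U*h$.

Let $\sB$ be the space of measures $B$ on $\R$ whose distribution function $F(t)=B((-\infty,t])$ is finite for every $t$. It is Polish for the convergence of distribution functions at continuity points of the limit. For $B\in\sB$, the \emph{age structure} $B[t]$ is the image of $B|_{(-\infty,t)}$ under $s\mapsto t-s$. It belongs to the space $\mathcal M(\R_+)$ of finite measures, which carries the weak topology. We write $\abs\mu$ for the total mass of $\mu$ and $\norm{\cdot}$ for the total variation norm.

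The interaction is a Borel map $C\colon\R_+\times\mathcal M(\R_+)\to[0,1]$, extended by $C(t,\cdot)=C(0,\cdot)$ for $t<0$. All ancestors are kept. A child $v$ of a kept individual with $\sigma_v<\infty$ is called a \emph{candidate}. It is kept if $\omega_v\le p^N(\sigma_v)$, where
\[
 p^N(t)=C(t,B^N[t]),\qquad B^N=\frac1N\sum_{v\text{ kept}}\delta_{\sigma_v}.
\]
This defines the \emph{interacting forest} by induction on birth times. We write $F^N$ for the distribution function of $B^N$.

Let $\sigma^N_v=\sigma_v$ if $v$ is kept and $\sigma^N_v=\infty$ otherwise. The tree of descendants of a kept individual $v$ is $\cT^N_v=(\sigma^N_{vz})_{z\in\cU}$. As in \cite{FS}, trees are elements of $(\R\cup\{\infty\})^{\cU}$ with the product topology, the point $\infty$ being isolated. We write $\cT-s$ for the tree obtained by subtracting $s$ from all birth times.

\subsection{Non-linear trees}

If $B\in\sB$ has a density $b$, we write
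\[
 u_t=B[t]=b(t-a)\,\diff a,\qquad \lambda(t)=\tau*b(t)=\int b(t-a)\,\tau(\diff a).
\]
In these variables, the age-structured equation of \cite{FS} reads
\begin{equation}\label{eq:limit}
 b(t)=C(t,u_t)\,\lambda(t).
\end{equation}
Since $C$ may be discontinuous, we interpret it in the manner of Filippov \cite{Filippov}. Let $C_*$ and $C^*$ be the lower and upper semicontinuous envelopes of $C$, and let $I$ be $\R$ or a half-line $(t_0,\infty)$. A \emph{solution on $I$} is an absolutely continuous $B\in\sB$ such that $\lambda$ is integrable on bounded subsets of $I$ and
\[
 C_*(t,u_t)\lambda(t)\le b(t)\le C^*(t,u_t)\lambda(t)\qquad\text{for a.e.\ }t\in I.
\]
It is \emph{regular} if $C$ is continuous at $(t,u_t)$ for a.e.\ $t\in I$ such that $\lambda(t)>0$. In that case \eqref{eq:limit} holds a.e.\ on $I$. If $C$ is continuous, every solution is regular. A solution \emph{started from} $x>0$ is a solution on $(0,\infty)$ with $b(t)=xg(-t)$ for $t<0$.

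A regular solution defines a pruning without interaction, in which a candidate $v$ is kept if $\omega_v\le C(\sigma_v,u_{\sigma_v})$. If the solution is started from $x$, let $\cT'_i$ be the resulting tree of ancestor $i$. Its mean birth measure is $B/x$, because both solve the same linear renewal equation. For $x=1$ it is the non-linear CMJ tree of \cite{FS}. If the solution is defined on $\R$, let $Q_s$ be the law of the tree, pruned in this way, of an individual who is born at time $s$ and reproduces according to $\cP$.

\subsection{Main results}

The next condition is used to ensure uniqueness.

\begin{assumption}\label{A2}
We have $C(t,\mu)=\varphi(\abs\mu)\,C_1(t,\mu)$, where:
\begin{enumerate}
\item[(i)] $\varphi\colon\R_+\to(0,1]$ is piecewise constant with finitely many jumps, none of them at $0$;
\item[(ii)] $C_1$ has values in $[0,1]$ and, for a.e.\ $t\in\R$, it is continuous at $(t,\mu)$ for every absolutely continuous $\mu$;
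\item[(iii)] for every $R$ there is $L$ such that $\abs{C_1(t,\mu)-C_1(t,\nu)}\le L\norm{\mu-\nu}$ whenever $t,\abs\mu,\abs\nu\le R$.
\end{enumerate}
\end{assumption}

In \cite{FS}, $\tau$ has a bounded density, and $C$ is continuous and Lipschitz for the Prohorov distance $\dPr$. As $\dPr(\mu,\nu)\le\norm{\mu-\nu}$, this implies Assumptions~\ref{A1} and~\ref{A2}. The main theorem of \cite{FS} is therefore contained in part (iii) of our first result.

\begin{theorem}\label{thm:many}
Suppose that $n/N\to x\in(0,\infty)$, and let $\nu_N=\frac1n\sum_{i\le n}\delta_{\cT^N_i}$.
\begin{enumerate}
\item[(i)] For any Borel map $C$, the sequence $(B^N)$ is tight, and each of its limits in law is a.s.\ a solution started from $x$.
\item[(ii)] Suppose that, along a subsequence, $B^N$ converges in law to a limit $B$ that is a.s.\ regular. Then $\nu_N$ converges jointly with it to the law of the non-linear tree associated with $B$.
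\item[(iii)] Suppose that the solution started from $x$ is unique and regular, as is the case under Assumption~\ref{A2}. Then $\nu_N\to\sL(\cT'_1)$ in probability. Moreover, for every $T$, the trees $\cT^N_1$ and $\cT'_1$ coincide up to time $T$ with probability tending to one.
\end{enumerate}
\end{theorem}

We turn to small initial populations. Let $c_0=C(0,0)$ and $\hat\tau(\beta)=\int e^{-\beta a}\tau(\diff a)$.

\begin{assumption}\label{A3}
The measure $\tau$ is not carried by a lattice $d\mathbb Z$, and for some $\beta>0$,
\[
 1<c_0\hat\tau(\beta)<\infty,\qquad 0<\int_0^\infty e^{-\beta t}h(t)\,\diff t<\infty.
\]
\end{assumption}

If $\tau$ has a bounded density, this only says that $c_0\tau(\R_+)>1$ and $h\ne0$. Let $\alpha>\beta$ be the Malthusian parameter, defined by $c_0\hat\tau(\alpha)=1$.

The \emph{linear forest} is built from the same variables, by keeping a candidate if its mark is at most $c_0$. It is an ordinary supercritical CMJ process. Let $\cE_N$ be the event that it is infinite, so that $\P(\cE_N)=1-(1-\pi)^n$ for some $\pi>0$. On $\cE_N$, let $S_N$ be the time at which it reaches $N$ individuals. Off $\cE_N$, let $S_N=\infty$. We describe the genealogy around a time $S$ through the measure of fringe subtrees, in the sense of Aldous \cite{Aldous}:
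\[
 \Phi^N_{S,T}=\frac1N\sum_{v\text{ kept}}\indic_{\{\sigma_v\le S+T\}}\,\delta_{\cT^N_v-S}.
\]

\begin{theorem}\label{thm:few}
Suppose that Assumptions~\ref{A2} and~\ref{A3} hold, that $C$ does not depend on $t$, and that $1\le n=o(N)$. There is exactly one solution $B$ on $\R$ with $F(t)\sim e^{\alpha t}$ as $t\to-\infty$, and it is regular. Conditionally on $\cE_N$, for every $T\in\R$,
\[
 B^N(S_N+\cdot)\longrightarrow B,\qquad
 \Phi^N_{S_N,T}\longrightarrow\int_{-\infty}^Tb(s)\,Q_s\,\diff s
\]
in probability, the second convergence being for the weak topology. The probability that $\cE_N$ fails and that the interacting and linear forests differ tends to zero.
\end{theorem}

The limit depends neither on $n$ nor on $g$. Let $Z^0(t)$ be the number of individuals born by time $t$ in the linear forest. In the Kesten--Stigum situation \cite{Nerman} with $n$ fixed, $e^{-\alpha t}Z^0(t)$ has a limit $W$ that is positive on $\cE_N$, and then
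\begin{equation}\label{eq:KS}
 S_N=\alpha^{-1}\log(N/W)+o(1).
\end{equation}
Theorem~\ref{thm:few} also applies when this limit is degenerate.

A dependence on time is visible in the limit if it acts while the population is macroscopic. We therefore place its origin at a late date $s_N$.

\begin{theorem}\label{thm:selection}
Suppose that Assumptions~\ref{A2} and~\ref{A3} hold.
\begin{enumerate}
\item[(i)] The solutions on $\R$ are regular and form a one-parameter family $(B_w)_{w\in[0,\infty)}$, where $w=\lim_{t\to-\infty}e^{-\alpha t}F(t)$.
\item[(ii)] Let $1\le n=o(N)$, let $s_N\to\infty$ be deterministic, and run the process with the interaction $C(t-s_N,\mu)$. Suppose that $e^{\alpha(s_N-S_N)}$ converges in law to a finite variable $W$. Then, jointly with it, $B^N(s_N+\cdot)$ converges in law to $B_W$, and $\Phi^N_{s_N,T}$ converges in law to the measure $\int_{-\infty}^Tb(s)Q_s\,\diff s$ associated with $B_W$.
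\end{enumerate}
\end{theorem}

Under \eqref{eq:KS}, the hypothesis of (ii) holds for $s_N=\alpha^{-1}\log N$. The solution is then selected by the limit $W$ of the linear process.

Our last theorem is quantitative. Let $\dK(\mu,\nu)$ be the supremum of $\abs{\mu(J)-\nu(J)}$ over all intervals $J$. A Lipschitz function of finitely many integrals of functions of bounded variation is Lipschitz for $\dK$. Examples of such integrals are the total number of cases and the number of cases in the last week.

\begin{theorem}\label{thm:rate}
Let $n=N$, $T>0$ and $p\in(1,2]$. Suppose that Assumption~\ref{A2} holds, that $\abs{C(t,\mu)-C(t,\nu)}\le L\dK(\mu,\nu)$ for $t\le T$, and that the size $\zeta$ at time $T$ of the unpruned tree of an ancestor satisfies $\E[\zeta^p]<\infty$. Then there is a constant $K$ such that, for all $N$,
\[
 \P\big(\cT^N_1\text{ and }\cT'_1\text{ differ by time }T\big)+\E\Big[\sup_{0\le t\le T}\dK(B^N[t],u_t)\Big]\le KN^{1/p-1}.
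\]
For $p=2$ the rate $N^{-1/2}$ cannot be improved, even for the total variation distance between the laws of the two trees up to time $T$. Under the assumptions of \cite{FS}, this distance can tend to zero arbitrarily slowly, even if $\cP$ is a Poisson process.
\end{theorem}

The proof in \cite{FS} dominates the errors of a coupling by a process with immigration. We use the same coupling but analyse it differently. The main tool is Lemma~\ref{lem:equi}. It says that the random subtrees attached to the kept individuals, listed in order of birth, obey a law of large numbers whatever the interaction is. Because it is indexed by birth order and not by time, it can be used around an arbitrary random time. Exploring a CMJ process in birth order is an idea of Nerman \cite{Nerman}, and the lemma is a relative of his ratio theorem. The time shift comes from comparing the interacting and linear forests, in the spirit of \cite{BallDonnelly,BR}. We continue this comparison until the population has size $\delta N$, where the relative error is of order $\delta$.

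We give two consequences. The first describes the ancestry of a typical individual. For a word $v$ of length greater than $k$, write $v=v^{(k)}z_v$, where $z_v$ has length $k$. Thus $v^{(k)}$ lies $k$ generations above $v$.

\begin{corollary}\label{cor:lines}
In the setting of Theorem~\ref{thm:few}, for every $k\ge1$ and $T\in\R$, conditionally on $\cE_N$,
\[
 \frac1N\sum_{v\text{ kept},\,\abs v>k}\indic_{\{\sigma_v\le S_N+T\}}\,\delta_{(\cT^N_{v^{(k)}}-S_N,\;z_v)}
 \longrightarrow\sum_{z\in\N^k}\int_{\R}b(s)\,\big(\indic_{\{s_z\le T\}}Q_s\big)\otimes\delta_z\,\diff s
\]
weakly in probability, where $s_z$ is the coordinate $z$ of a tree. Under the limit, the marked individual is born with intensity $b(t)\,\diff t$ on $(-\infty,T]$. Going up its ancestral line, the birth times form a Markov chain that jumps from $t$ to $t-a$ with probability $b(t-a)\tau(\diff a)/\lambda(t)$.
\end{corollary}

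Unlike the chain in \cite{FS}, this one is never stopped. The local limit is a non-linear analogue of the doubly infinite pedigree of Nerman and Jagers \cite{NJ}. The second consequence removes the time horizon when the outbreak ends in a subcritical state.

\begin{corollary}\label{cor:final}
Consider the setting of Theorem~\ref{thm:few}, conditionally on $\cE_N$ and with $S=S_N$, or that of Theorem~\ref{thm:many}(iii), with $C$ independent of $t$ and $S=0$. Suppose that $R_0=\tau(\R_+)$ and $F(\infty)$ are finite and that, for some $\delta>0$,
\[
 R_0\,\sup\big\{C(\mu):\abs[\big]{\abs\mu-F(\infty)}\le\delta\big\}<1.
\]
Then $\sup_{t\in\R}\abs{F^N(S+t)-F(t)}\to0$ in probability. In the first setting, Theorem~\ref{thm:few} and Corollary~\ref{cor:lines} also hold with $T=\infty$.
\end{corollary}

\subsection{Application to epidemiology}

The proofs of Theorems~\ref{thm:few} and~\ref{thm:selection} never use that the initial ages have a density. Any law is allowed there, $h(t)\,\diff t$ being replaced by a measure. In particular the ancestors may be newly infected.

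\begin{example}
Take $C(\mu)=(1-\abs\mu)_+$, which describes an epidemic in a closed population of size $N$. Suppose only that $\tau$ is non-lattice and that $1<R_0<\infty$. Then \eqref{eq:limit} is the Kermack--McKendrick equation, whose solutions on $\R$ were classified by Diekmann \cite{Diekmann}. The final size $y=F(\infty)$ is the positive root of $1-y=e^{-R_0y}$, so that $R_0(1-y)<1$. Corollary~\ref{cor:final} gives the uniform approximation of the epidemic curve in \cite{BR} without the moment and density conditions assumed there. It also gives the local limit of the complete infection tree. Multiplying $C$ by a contact rate $c(t)$ gives the interaction of \cite{DFS}. Theorem~\ref{thm:selection} applies to it if $c$ is piecewise continuous and $c(0)R_0>1$.
\end{example}

\begin{example}
The interaction $C(\mu)=(1-\abs\mu/m)_+(1-\kappa\indic_{\{\abs\mu>\ell\}})$, with $m,\ell>0$ and $0<\kappa<1$, is proposed in \cite{FS} for a control measure triggered by a threshold. It is discontinuous, so the theorem of \cite{FS} does not cover it. It satisfies Assumption~\ref{A2}.
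\end{example}

\begin{example}
Regularity cannot be dropped from Theorem~\ref{thm:many}(iii). Let $n=N$, let $\cP$ be a unit-rate Poisson process with every atom doubled, and let $C(t,\mu)=\indic_{\{\abs\mu<e^t\}}$. Then $\lambda=2F$, so a solution has $F'=2F$ below the curve $e^t$ and $F'=0$ above it. The only solution started from $1$ is $F(t)=e^t$ for $t\ge0$, and $B^N$ converges to it by Theorem~\ref{thm:many}(i). Half of the candidates are kept in the limit. Twins, however, are always kept or removed together, so the trees do not converge to an independent thinning.
\end{example}

We do not treat the critical case $c_0R_0=1$ or a lattice $\tau$ when $n=o(N)$, and we do not prove a central limit theorem.

\subsection{Outline}

Section~\ref{S:limit} studies the limiting equation on a half-line and on $\R$. Section~\ref{S:noise} proves the law of large numbers in birth order and uses it to identify limit points in all regimes at once. Section~\ref{S:early} controls the long initial phase of a population with few ancestors. The proofs are completed in Section~\ref{S:proofs}. The letter $K$ denotes constants that do not depend on $N$ and may change from line to line.

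\section{Well-posedness of the limit}\label{S:limit}

We will often use the following fact. For a non-negative, locally finite measure $D$ on $\R$,
\begin{equation}\label{eq:forward}
 D((-\infty,t_0])=0\ \text{ and }\ D\le\tau*D\quad\Longrightarrow\quad D=0.
\end{equation}
Indeed, choose $\delta>0$ with $\tau((0,\delta])<1$. Then $D((t_0,t_0+\delta])\le\tau((0,\delta])\,D((t_0,t_0+\delta])$, so this mass vanishes, and we iterate.

\begin{proposition}\label{prop:forward}
Suppose that Assumption~\ref{A2} holds. Let $b_0\ge0$ be integrable and supported in $(-\infty,t_0]$, with $\tau*b_0$ locally integrable on $[t_0,\infty)$. There is a unique solution on $(t_0,\infty)$ that equals $b_0$ before $t_0$, and it is regular.
\end{proposition}

\begin{proof}
Consider a solution and a jump point $\ell$ of $\varphi$. We have $b=0$ a.e.\ on $\{F=\ell\}$, while $b(t)\ge(\min\varphi)\,C_1(t,u_t)\lambda(t)$ a.e. So for a.e.\ $t>t_0$ with $F(t)=\ell$ and $\lambda(t)>0$, the function $C_1$ is continuous and vanishes at $(t,u_t)$. Then $C$ is continuous there as well. Away from its jumps $\varphi$ is locally constant. Hence every solution is regular, and being a solution is equivalent to
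\begin{equation}\label{eq:right}
 b(t)=\varphi(F(t)+)\,C_1(t,u_t)\,\lambda(t)\qquad\text{for a.e.\ }t>t_0.
\end{equation}

Let $\bar b=U*(\indic_{(t_0,\infty)}\,\tau*b_0)$ be the solution for $C\equiv1$ after $t_0$. By \eqref{eq:forward}, every solution has $b\le\lambda\le\bar b$ after $t_0$. Suppose first that $\varphi$ is constant, and that $b$ is known up to some time $t_1$. The right-hand side of \eqref{eq:right} maps the set $\{0\le b\le\bar b\}$ of $\mathrm L^1((t_1,t_1+\delta])$ into itself. Its Lipschitz constant is at most
\[
 L\int_{t_1}^{t_1+\delta}\bar b(t)\,\diff t+\tau((0,\delta]).
\]
This is less than one for small $\delta$, uniformly for $t_1$ in a bounded set. Existence and uniqueness follow. For a general $\varphi$, the factor $\varphi(F(t)+)$ is constant until the continuous non-decreasing function $F$ first reaches the next jump point. We restart the argument at that time, which has to be done only finitely often.
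\end{proof}

For the rest of this section we make Assumptions~\ref{A2} and~\ref{A3}, and we fix some constants. Choose $\gamma$ and $\theta$ with
\[
 \beta<\gamma<\alpha<\theta<2\gamma .
\]
Choose $L$ and $\eps_0>0$ such that $C(0,\cdot)$ is $L$-Lipschitz in total variation on $\{\abs\mu\le\eps_0\}$, and such that $c_\pm=c_0\pm L\eps_0$ satisfy
\[
 c_-\hat\tau(\gamma)>1>c_+\hat\tau(\theta).
\]
If $C$ is constant we may take $L=0$ and any $\eps_0$. Finally, choose $\eta>0$ and $J\in\N$ such that
\begin{equation}\label{eq:mesh}
 \sum_{i=1}^Jc_-\,\tau\big(((i-1)\eta,i\eta]\big)\,e^{-\gamma i\eta}>1.
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $m_1,\dots,m_J\ge0$ satisfy $\sum_im_ie^{-\gamma i\eta}\ge1$. Let $Y\ge0$ be non-decreasing, with $Y(t)\ge\sum_im_iY(t-i\eta)$ for $s+J\eta\le t<t_*$. Then $Y(t)\ge Y(s)e^{\gamma(t-s-J\eta)}$ for $s\le t<t_*$.
\end{lemma}

\begin{proof}
For $t\le s+J\eta$ this holds by monotonicity. The hypothesis then extends it by steps of length $\eta$.
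\end{proof}

The next result is stated for measures, because we will not know in advance that limit points have a density. Its proof uses the following case of Deny's theorem \cite{Deny}: if $\rho$ is a probability measure on $(0,\infty)$ that is not carried by a lattice, then every non-negative Radon measure $H$ on $\R$ with $H=\rho*H$ is a multiple of Lebesgue measure.

\begin{proposition}\label{prop:line}
Let $B\in\sB$ be such that $\tau*B$ is locally finite and $B=c\cdot(\tau*B)$. Here $c\colon\R\to[0,1]$ is measurable, and $\abs{c(t)-c_0}\le LF(t)$ for all sufficiently negative $t$. Then $B$ is absolutely continuous, the limit $w=\lim_{t\to-\infty}e^{-\alpha t}F(t)$ exists in $[0,\infty)$, and $w=0$ only if $B=0$.

Every solution on $\R$ is regular and satisfies these hypotheses. Two solutions with the same $w$ are equal.
\end{proposition}

\begin{proof}
Choose $t_*$ such that $\abs{c-c_0}\le LF$ and $F\le\eps_0$ on $(-\infty,t_*]$. There we have $F(t)\ge c_-\int F(t-a)\tau(\diff a)$. By \eqref{eq:mesh} and Lemma~\ref{lem:renewal},
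\begin{equation}\label{eq:apriori}
 F(s)\le Ke^{\gamma s},\qquad s\le t_*.
\end{equation}
Write $B=c_0\tau*B+D$, where $D=(c-c_0)\cdot(\tau*B)$. On $(-\infty,t_*]$ we have $D=qB$, with $q=1-c_0/c$ and $\abs q\le KF$. For a signed measure $D$ with variation measure $\abs D$, set
\[
 \norm D_t=\int_{(-\infty,t]}e^{-\theta s}\,\abs D(\diff s).
\]
Since $\theta<2\gamma$, the bound \eqref{eq:apriori} shows that $\norm D_t<\infty$ for every $t$. Let $V=\sum_{k\ge0}(c_0\tau)^{*k}$. Convolution with $V$ multiplies $\norm\cdot_t$ by at most $(1-c_0\hat\tau(\theta))^{-1}$. Iterating the equation gives
\[
 B=(c_0\tau)^{*k}*B+\sum_{j<k}(c_0\tau)^{*j}*D.
\]
Hence $H=B-V*D$ is the limit of $(c_0\tau)^{*k}*B$, and in particular it is non-negative. It also satisfies $H=c_0\tau*H$. We apply Deny's theorem to $e^{-\alpha t}H(\diff t)$ and $\rho(\diff a)=c_0e^{-\alpha a}\tau(\diff a)$. It gives $w\ge0$ such that
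\begin{equation}\label{eq:duhamel}
 B=w\alpha e^{\alpha t}\,\diff t+V*D.
\end{equation}
In particular, $F(t)=we^{\alpha t}+O(e^{\theta t})$ as $t\to-\infty$.

Let $B'$ be the singular part of $B$ if $w>0$, and let $B'=B$ if $w=0$. Convolution preserves absolute continuity, so \eqref{eq:duhamel} gives $B'\le V*(\abs qB')$ on $(-\infty,t_*]$ in both cases. For $t\le t_*$, it follows that $\norm{B'}_t$ is finite and that $\norm{B'}_t\le KF(t)\norm{B'}_t$. So $B'$ vanishes near $-\infty$. As $B'\le\tau*B'$, \eqref{eq:forward} gives $B'=0$. This proves the first part.

A solution on $\R$ is regular by Proposition~\ref{prop:forward}, and it satisfies the hypotheses with $c(t)=C(t,u_t)$. Let $B$ and $\tilde B$ be two solutions with the same $w$. By \eqref{eq:duhamel}, $\norm{B-\tilde B}_t$ is finite. For all sufficiently negative $s$, the Lipschitz condition gives
\[
 \abs{q(s)-\tilde q(s)}\le K\norm{u_s-\tilde u_s}\le Ke^{\theta s}\norm{B-\tilde B}_s.
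\]
We write $D-\tilde D=q(B-\tilde B)+(q-\tilde q)\tilde B$ and use \eqref{eq:duhamel} again. For all sufficiently negative $t$,
\[
 \norm{B-\tilde B}_t\le K\big(F(t)+\tilde F(t)\big)\norm{B-\tilde B}_t.
\]
So the solutions agree near $-\infty$. By Proposition~\ref{prop:forward} they agree everywhere.
\end{proof}

\section{Identification of the limit points}\label{S:noise}

\subsection{A law of large numbers in birth order}

Order the candidates by birth time, breaking ties lexicographically. Let $v_1,v_2,\dots$ be the kept candidates in this order, and let $Y_\infty\le\infty$ be their number. The \emph{noise} of an individual $v$ is
\[
 \xi_v=\big((\cP_{vz})_{z\in\cU},\,(\omega_{vz})_{z\ne\varnothing}\big).
\]
We identify a point process with its sequence of atoms in $(0,\infty)\cup\{\infty\}$, where $\infty$ is isolated, and use the product topology. Apart from the ancestors, all individuals have noises with the same law, that of a variable $\xi$. A function of $\xi$ has \emph{depth} $k$ if it depends only on the $\cP_z$ with $\abs z<k$ and on the $\omega_z$ with $\abs z\le k$.

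For a word $v$ of length at least two, let $\cG_v$ be the $\sigma$-field generated by all the variables of the model except those in $\xi_v$. Let $\cG_v^-$ be the one obtained by leaving out $\omega_v$ as well. The strict descendants of $v$ are born strictly after $\sigma_v$. So the following are $\cG_v^-$-measurable: the time $\sigma_v$, the event that $v$ is a candidate and, on this event, the threshold $p^N(\sigma_v)$ and the labels, birth times and fates of all the candidates preceding $v$. In particular $\{v_j=v\}\in\cG_v$. Summing over $v$, we get for $f\ge0$
\begin{equation}\label{eq:first}
 \E\big[f(\xi_{v_j});\,j\le Y_\infty\big]\le\E[f(\xi)].
\end{equation}

\begin{lemma}\label{lem:equi}
Let $\Sigma_m(f)=\sum_{j\le m\wedge Y_\infty}\big(f(\xi_{v_j})-\E[f(\xi)]\big)$. The following limits hold in probability as $M\to\infty$, uniformly in $N$, $n$ and $C$.
\begin{enumerate}
\item[(i)] If $f$ is bounded and has finite depth, then $\sup_{m\ge M}\abs{\Sigma_m(f)}/m\to0$.
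\item[(ii)] If $\E\abs{f(\xi)}<\infty$, then $\max_{m\le M}\abs{\Sigma_m(f)}/M\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be bounded, centred and of depth $k\ge1$. For $i<j$ and words $y,v$, consider
\[
 \E\big[\indic_{\{v_i=y,\,v_j=v\}}f(\xi_y)f(\xi_v)\big].
\]
The indicator is $\cG_v$-measurable, and it vanishes if $y$ descends from $v$. Otherwise $f(\xi_y)$ is $\cG_v$-measurable, unless $y$ lies fewer than $k$ generations above $v$. Apart from that case the expectation is zero, because $\xi_v$ is independent of $\cG_v$. Each $v$ has at most $k-1$ such words $y$ above it. Therefore
\[
 \E[\Sigma_m(f)^2]\le2km\norm f_\infty^2.
\]
Fix $\delta>0$ and let $m_l=\lceil M(1+\delta)^l\rceil$. By Chebyshev's inequality, $\abs{\Sigma_{m_l}(f)}\le\delta m_l$ for all $l\ge0$, except with probability $O(1/M)$. Between $m_l$ and $m_{l+1}$ the sum moves by at most $(\delta m_l+1)\norm f_\infty$. This proves (i), and hence (ii) for bounded functions of finite depth.

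Such functions are dense in $\mathrm L^1$. By \eqref{eq:first},
\[
 \E\Big[\max_{m\le M}\abs{\Sigma_m(f-f')}\Big]\le2M\,\E\abs{f(\xi)-f'(\xi)},
\]
and (ii) follows in general.
\end{proof}

Here is the form in which we use the lemma. Let $S$ be any random time, depending on $N$, such that $F^N(S+T)$ is tight for every $T$. Let $f(s,\xi)$ be continuous in $s$ and vanish for $s$ outside a compact set, with $\E[\sup_s\abs{f(s,\xi)}]<\infty$. Put $\bar f(s)=\E[f(s,\xi)]$. Then
\begin{equation}\label{eq:timed}
 \frac1N\sum_j\Big(f(\sigma_{v_j}-S,\xi_{v_j})-\bar f(\sigma_{v_j}-S)\Big)\longrightarrow0\quad\text{in probability.}
\end{equation}
To see this, cut the compact set into intervals of length $\delta$ and freeze $s$ on each of them. The individuals born in one interval have consecutive indices $j$, so Lemma~\ref{lem:equi}(ii) applies. By \eqref{eq:first}, the error due to freezing is controlled by the mean of $\sup_{\abs{s-s'}\le\delta}\abs{f(s,\xi)-f(s',\xi)}$. This mean tends to zero with $\delta$ by dominated convergence.

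\subsection{Passing to the limit}

We observe the process from a time $S$, in one of three \emph{frames}.
\begin{enumerate}
\item[(F1)] The setting of Theorem~\ref{thm:many}, with $S=0$ and $I=(0,\infty)$.
\item[(F2)] The setting of Theorem~\ref{thm:few} conditionally on $\cE_N$, with any random $S$ and $I=\R$.
\item[(F3)] The setting of Theorem~\ref{thm:selection}(ii), with $S=s_N$ and $I=\R$.
\end{enumerate}
The conditioning in (F2) preserves convergence in probability, since $\P(\cE_N)\ge\pi$. In this subsection all times are measured from $S$. In each frame we then still have $p^N(t)=C(t,B^N[t])$. Let
\[
 \Lambda^N=\frac1N\sum_{v\text{ candidate}}\delta_{\sigma_v}.
\]
When $I=\R$ we need the remote past to be negligible. Let $O^N_{A,T}$ be the number of candidates born by time $T$ whose parent is an ancestor or is born by time $-A$. The condition is
\begin{equation}\label{eq:old}
 \lim_{A\to\infty}\limsup_{N\to\infty}\P(O^N_{A,T}>\delta N)=0\qquad\text{for all }T,\delta>0.
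\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that $(B^N,\Lambda^N)$ converges in law to $(B,\Lambda)$ in $\sB^2$ along a subsequence. In frames (F2) and (F3), suppose also that \eqref{eq:old} holds. Then $B$ is a.s.\ a solution on $I$, and it is started from $x$ in frame (F1).

If $B$ is a.s.\ regular, the tree measures converge jointly with $B^N$. In frame (F1), $\nu_N$ converges to the law of the non-linear tree associated with $B$. In the other frames, $\Phi^N_{S,T}$ converges to $\int_{-\infty}^Tb(s)Q_s\,\diff s$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Lambda=\tau*B$ on $I$.} Let $\psi\ge0$ be continuous, with compact support in $I\cap(-\infty,T]$. Let $\chi_A\colon\R\to[0,1]$ be continuous, compactly supported, and equal to one on $[-A,T]$. Apply \eqref{eq:timed} to
\[
 f(s,\xi)=\chi_A(s)\sum_{a\in\cP_\varnothing}\psi(s+a).
\]
It shows that $\frac1N\sum_jf(\sigma_{v_j},\xi_{v_j})$ converges, jointly with $(B^N,\Lambda^N)$, to
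\[
 \int_I\chi_A(s)\int\psi(s+a)\,\tau(\diff a)\,B(\diff s).
\]
In frame (F1), the rest of $\int\psi\,\diff\Lambda^N$ comes from the children of the ancestors. It converges to $x\int\psi h$ by the law of large numbers, and the ancestors' part of $B^N$ converges to $xg(-t)\,\diff t$. In the other frames, the rest is at most $\norm\psi_\infty O^N_{A,T}/N$, and we let $A\to\infty$. In all cases $\int\psi\,\diff\Lambda=\int\psi\,\diff(\tau*B)$ a.s.

\emph{Step 2: the equation.} Summing $\indic_{\{v\text{ kept}\}}-p^N(\sigma_v)$ over the first $m$ candidates gives a martingale in $m$, because $\omega_v$ is independent of $\cG_v^-$. Its increments are bounded by one. By Doob's inequality, its maximum over $m\le KN$ is of order $\sqrt N$. The candidates born in a time interval are consecutive, and $\Lambda^N$ is tight. Hence $B^N-p^N\Lambda^N\to0$ vaguely on $I$, in probability.

By Skorokhod's representation theorem, and after extracting a subsequence, we may assume that this convergence and that of $(B^N,\Lambda^N)$ hold a.s. Let $\underline p(t)$ and $\overline p(t)$ be the lower and upper limits of $p^N(s)$ as $N\to\infty$ and $s\to t$. The function $\overline p$ is upper semicontinuous, and a continuous function strictly above it dominates $p^N$ on any given compact set for large $N$. The symmetric statement holds for $\underline p$. Therefore
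\[
 B=c\cdot(\tau*B)\ \text{ on }I,\qquad\text{for some }c\text{ with }\underline p\le c\le\overline p.
\]

We claim that $B$ is absolutely continuous. In frame (F1), $B^N$ is bounded by the normalised birth measure of the unpruned forest, which has an absolutely continuous limit by the law of large numbers. In the other frames, $\underline p(t)$ and $\overline p(t)$ are within $LF(t)$ of $c_0$ whenever $t<0$ and $F(t)<\eps_0$. So Proposition~\ref{prop:line} applies.

As $F$ is continuous, $F^N\to F$ uniformly on left half-lines. Hence $B^N[t_N]\to u_t$ whenever $t_N\to t$, and
\begin{equation}\label{eq:envelopes}
 C_*(t,u_t)\le\underline p(t)\le\overline p(t)\le C^*(t,u_t).
\end{equation}
Thus $B$ is a solution.

\emph{Step 3: the trees.} Let $\Theta(s,\xi,p)$ be the tree whose root is born at time $s$ with noise $\xi$, and in which a candidate born at time $t$ is kept if its mark is at most $p(t)$. For every kept $v$ we have the pathwise identity
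\[
 \cT^N_v=\Theta(\sigma_v,\xi_v,p^N).
\]
In frame (F1), let $\Gamma^N=\frac1N\sum_{i\le n}\delta_{(\sigma_i,\xi_i)}$. It converges to $\Gamma=x\sL(\sigma_1,\xi_1)$. In the other frames the ancestors are negligible, and we let
\[
 \Gamma^N=\frac1N\sum_j\indic_{\{\sigma_{v_j}\le T\}}\,\delta_{(\sigma_{v_j},\xi_{v_j})}.
\]
Apply \eqref{eq:timed} to products of a function of $s$ and a function of $\xi$, taken from countable convergence-determining families. As $B$ has no atom, this shows that $\Gamma^N$ converges jointly with $B^N$ to $\Gamma=B|_{(-\infty,T]}\otimes\sL(\xi)$. We may again assume that $(B^N,\Gamma^N)$ converges a.s., and we fix a realisation.

Suppose that $B$ is regular and put $c(t)=C(t,u_t)$. Under $\Gamma$, the candidates in any given generation of $\Theta(s,\xi,c)$ are born with intensity at most $\lambda$. This is clear for the children of the root. If it holds for one generation, then the kept members of that generation have intensity at most $c\lambda=b$, and their children have intensity at most $\tau*b=\lambda$.

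So for $\Gamma$-a.e.\ $(s,\xi)$, every candidate of $\Theta(s,\xi,c)$ is born at a time $t$ such that $C$ is continuous at $(t,u_t)$, and its mark differs from $c(t)$. At such a time, \eqref{eq:envelopes} gives $p^N(t_N)\to c(t)$ whenever $t_N\to t$. By induction on the generation,
\begin{equation}\label{eq:theta}
 (s_N',\xi_N')\to(s,\xi)\quad\Longrightarrow\quad\Theta(s_N',\xi_N',p^N)\to\Theta(s,\xi,c).
\end{equation}
By the continuous mapping theorem for a sequence of maps \cite[Theorem~4.27]{Kallenberg}, the image of $\Gamma^N$ under $\Theta(\cdot,\cdot,p^N)$ converges weakly to the image of $\Gamma$ under $\Theta(\cdot,\cdot,c)$. This is the claim.
\end{proof}

\section{The initial phase}\label{S:early}

In this section we work in the setting of Theorem~\ref{thm:few}, with the constants fixed in Section~\ref{S:limit}. By passing to subsequences, we may assume that $n$ is constant or that $n\to\infty$.

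For $t\ge0$, let $Y(t)$ be the number of kept candidates born by time $t$, and let $Z(t)=n+Y(t)$. Let $t_k=\inf\{t\ge0:Z(t)\ge k\}$, so that $t_n=0$ and $t_{n+j}=\sigma_{v_j}$. Our estimates take place on the event
\[
 G_R=\big\{t_l\le t_k+R+\gamma^{-1}\log(l/k)\ \text{ for all }n\le k\le l\le\eps_0N\big\}.
\]
On $G_R$ the population grows at rate at least $\gamma$ at every scale up to $\eps_0N$. Taking $k=n$ shows that all the times $t_l$ involved are then finite.

\begin{lemma}\label{lem:growth}
We have $\lim_{R\to\infty}\limsup_{N\to\infty}\P(\cE_N\setminus G_R)=0$. Moreover, the probability that $\cE_N$ fails and that the interacting and linear forests differ tends to zero.
\end{lemma}

\begin{proof}
If $n\to\infty$, the second claim holds because $\P(\cE_N)\to1$. Let $n$ be constant. Almost surely no mark equals $c_0$, and $p^N$ is within $O(1/N)$ of $c_0$ while the population is bounded. So for large $N$ the two forests agree on any fixed number of first candidates. A finite linear forest has a.s.\ finitely many candidates, since $c_0>0$. This proves the second claim.

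Let $f_i(\xi)$ be the number of children of the root whose mark is at most $c_-$ and who are born when the root has age in $((i-1)\eta,i\eta]$, truncated at a large constant. By \eqref{eq:mesh}, we can choose the truncation and a number $\rho<1$ such that $m_i=\rho\,\E[f_i(\xi)]$ satisfies $\sum_{i\le J}m_ie^{-\gamma i\eta}\ge1$. Fix $\delta>0$. By Lemma~\ref{lem:equi}(i) there is $k_0\ge1$ such that, for every $N$, with probability at least $1-\delta$,
\begin{equation}\label{eq:fertile}
 \sum_{j\le m}f_i(\xi_{v_j})\ge m_i\,m\qquad\text{for all }i\le J\text{ and }k_0\le m\le Y_\infty.
\end{equation}

Next, there are $R_1$ and $\kappa>0$ such that, for large $N$,
\begin{equation}\label{eq:start}
 Y(R_1)\ge\max(k_0,\kappa n)
\end{equation}
holds on $\cE_N$ outside an event of probability $\delta$. For constant $n$ this follows from the first paragraph, with $\kappa=1/n$. For $n\to\infty$, choose $R_1$ with $\int_0^{R_1}h>0$. With high probability, a positive fraction of the ancestors have a child born by time $R_1$ whose mark is at most $c_-$. Either all these children are kept, or $Z(R_1)>\eps_0N$. In both cases \eqref{eq:start} holds.

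Suppose that \eqref{eq:fertile} and \eqref{eq:start} hold. Let $n\le k\le l\le\eps_0N$ with $t_k<\infty$, and let $s=\max(t_k,R_1)$. Before time $t_l$, every candidate whose mark is at most $c_-$ is kept. Hence, for $s+J\eta\le t<t_l$,
\[
 Y(t)\ge\sum_{i\le J}\ \sum_{j\le Y(t-i\eta)}f_i(\xi_{v_j})\ge\sum_{i\le J}m_iY(t-i\eta).
\]
By \eqref{eq:start} we have $Y(s)\ge\kappa'Z(s)\ge\kappa'k$, where $\kappa'=\kappa/(1+\kappa)$. Lemma~\ref{lem:renewal} gives $l>\kappa'ke^{\gamma(t-s-J\eta)}$ for $s\le t<t_l$. So $G_R$ holds with $R=R_1+J\eta-\gamma^{-1}\log\kappa'$.
\end{proof}

For $0<\eps<\eps_0$, let $M=\lceil\eps N\rceil$ and $T^\eps_N=t_M$. By Lemma~\ref{lem:growth}, this time is finite with probability tending to one given $\cE_N$. On $G_R$, for large $N$,
\begin{equation}\label{eq:ages}
 T^\eps_N-t_k\le a_k:=R+\gamma^{-1}\log(M/k),\qquad n\le k\le M.
\end{equation}
The bounds $a_k$ are deterministic, which allows us to compute first moments. In the next two proofs, $K$ may depend on $R$ and $T$ but not on $\eps$.

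\begin{lemma}\label{lem:tight}
In frame (F2) with $S=T^\eps_N$, the pair $(B^N,\Lambda^N)$ is tight and \eqref{eq:old} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:growth} we may work on $G_R$. If $n\le k\le M$ and $t_k\le T_N^\eps-A$, then $A\le a_k$. So the kept individuals that are ancestors or are born by time $T^\eps_N-A$ number at most
\begin{equation}\label{eq:lowtail}
 n+Me^{\gamma(R-A)}.
\end{equation}
Fix $T>0$. For $n\le m\le M$, let
\[
 X_m=\sum_{i\le n}\#\{j:\sigma_{ij}\le a_n+T\}+\sum_{n<k\le m}\cP_{v_{k-n}}\big((0,a_k+T]\big),
\]
where terms with $k-n>Y_\infty$ are omitted. By \eqref{eq:ages}, $X_m$ counts every candidate born by time $T^\eps_N+T$ whose parent is among the first $m$ kept individuals. By Assumption~\ref{A3}, both $\tau((0,a])$ and $\int_0^ah$ are at most $Ke^{\beta a}$. Using \eqref{eq:first} and $\beta<\gamma$,
\[
 \E[X_m]\le K\sum_{k=1}^m(M/k)^{\beta/\gamma}\le KM(m/M)^{1-\beta/\gamma}.
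\]
Together with \eqref{eq:lowtail} and $n=o(N)$, this proves \eqref{eq:old}. It also shows that neither $B^N$ nor $\Lambda^N$ loses mass at $-\infty$.

Any other candidate born by time $T^\eps_N+T$ descends from one that is counted in $X_M$ and is born at or after time $T^\eps_N$. So the total number of candidates born by time $T^\eps_N+T$ is at most the sum, over those counted in $X_M$, of the size of their unpruned subtree a time $T$ after their birth. Each such size has mean $U([0,T])$. By \eqref{eq:first} again, the sum has mean at most $KM$. Tightness follows.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\Delta^\eps_N$ be the number of individuals born strictly before $T^\eps_N$ that belong to exactly one of the interacting and linear forests. For large $N$,
\[
 \E[\Delta^\eps_N;\,G_R]\le K\eps^2N.
\]
\end{lemma}

\begin{proof}
For a candidate $v$ of the interacting forest, let $r(v)$ be the number of kept individuals preceding it, ancestors included. The event that $v$ is a candidate with $r(v)=k$ belongs to $\cG_v^-$. If $k<M$, such a candidate is kept with conditional probability at least $c_-$. At most one candidate with $r(v)=k$ is kept. Hence
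\begin{equation}\label{eq:wald}
 \sum_v\P\big(v\text{ is a candidate and }r(v)=k\big)\le1/c_-,\qquad n\le k<M.
\end{equation}

Take an individual counted in $\Delta^\eps_N$. Let $v$ be the first individual on its line of descent that belongs to exactly one of the two forests. The parent of $v$ belongs to both, so $v$ is a candidate. With $k=r(v)$, we have $k<M$, $t_k\le\sigma_v$ and $\abs{\omega_v-c_0}\le Lk/N$.

Before time $T^\eps_N$, both forests keep only candidates whose mark is at most $c_+$. On $G_R$, our individual therefore belongs to $\Theta(\sigma_v,\xi_v,c_+)$ and is born within time $a_k$ of $v$. The mean number of such individuals is at most
\[
 \sum_{j\ge0}(c_+\tau)^{*j}([0,a_k])\le\frac{e^{\theta a_k}}{1-c_+\hat\tau(\theta)}\le K(M/k)^{\theta/\gamma}.
\]
The $\sigma$-field $\cG_v^-$, the mark $\omega_v$ and the noise $\xi_v$ are independent. By \eqref{eq:wald},
\[
 \E[\Delta^\eps_N;\,G_R]\le K\sum_{k=1}^{M}\frac kN\Big(\frac Mk\Big)^{\theta/\gamma}\le K\frac{M^2}N,
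\]
where the last step uses $\theta<2\gamma$.
\end{proof}

\section{Completing the proofs}\label{S:proofs}

\subsection{Proof of the laws of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Both $B^N$ and $\Lambda^N$ are bounded by the normalised birth measure of the unpruned forest, which converges in $\sB$. So they are tight, and Proposition~\ref{prop:limit} gives (i) and (ii).

In (iii), Assumption~\ref{A2} is sufficient by Proposition~\ref{prop:forward}. The limit is deterministic, so $B^N$ and $\nu_N$ converge in probability. Every subsequence has a further subsequence along which $B^N\to B$ a.s. Along it, \eqref{eq:theta} applies a.s.\ to the constant sequence $(\sigma_1,\xi_1)$. Each descendant of ancestor $1$ thus has the same fate in $\cT^N_1$ and in $\cT'_1$ for large $N$. Only finitely many of them are born by time $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
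The last statement is part of Lemma~\ref{lem:growth}. We now condition on $\cE_N$.

\emph{The limit seen from $T^\eps_N$.} Let $0<\eps<\eps_0$. By Lemma~\ref{lem:tight} and Proposition~\ref{prop:limit}, the sequence $B^N(T^\eps_N+\cdot)$ is tight and its limits are a.s.\ solutions on $\R$. They give mass $\eps$ to $(-\infty,0]$, because $Z(T^\eps_N-)<\lceil\eps N\rceil\le Z(T^\eps_N)$ and solutions have no atoms. In particular there is a non-zero solution.

Translating a solution by $y$ multiplies its parameter $w$ by $e^{\alpha y}$. By Proposition~\ref{prop:line}, there is thus a unique solution $B$ with $w=1$, it is regular, and every non-zero solution is a translate of it.

Call $\eps\in(0,\eps_0)$ \emph{good} if the equation $F(y)=\eps$ has only one root, denoted by $y_\eps$. All but countably many $\eps$ are good. For good $\eps$ we have shown that
\begin{equation}\label{eq:fromT}
 B^N(T^\eps_N+\cdot)\longrightarrow B(y_\eps+\cdot)\quad\text{in probability.}
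\end{equation}
This applies to the constant interaction $c_0$, for which $F(t)=e^{\alpha t}$ and $\eps=1$ is allowed. So
\begin{equation}\label{eq:linear}
 Z^0(S_N+t)/N\longrightarrow e^{\alpha t}\quad\text{in probability, locally uniformly in }t.
\end{equation}

\emph{The time shift.} Let $\delta<\eps$ both be good. By \eqref{eq:fromT}, in probability,
\[
 T^\delta_N-T^\eps_N\to y_\delta-y_\eps,\qquad Z(T^\delta_N-)/N\to\delta.
\]
By Lemma~\ref{lem:compare} and Markov's inequality, we have $\Delta^\delta_N\le\delta^{3/2}N$ on $G_R$, except with probability $K\sqrt\delta$. In that case $Z^0(T^\delta_N-)/N$ is within $\delta^{3/2}+o(1)$ of $\delta$. By \eqref{eq:linear} and the monotonicity of $Z^0$, for small $\delta$,
\[
 \abs[\big]{e^{\alpha(T^\delta_N-S_N)}-\delta}\le2\delta^{3/2}
\]
outside an event of probability at most $\P(G_R^c\mid\cE_N)+K\sqrt\delta+o(1)$. Moreover $e^{\alpha y_\delta}/\delta\to1$ as $\delta\to0$, by the normalisation of $B$. We write
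\[
 T^\eps_N-S_N-y_\eps=(T^\delta_N-S_N-y_\delta)+o(1)
\]
and let $N\to\infty$, then $\delta\to0$, then $R\to\infty$. This shows that $T^\eps_N-S_N\to y_\eps$ in probability.

By \eqref{eq:fromT}, it follows that $B^N(S_N+\cdot)\to B$. Since $T^\eps_N-S_N$ is tight, the conclusions of Lemma~\ref{lem:tight} also hold with $S=S_N$. Proposition~\ref{prop:limit} then gives the convergence of $\Phi^N_{S_N,T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Call \emph{autonomous} the process with interaction $C(0,\cdot)$. Let $\hat F$ be the distribution function of its limit in Theorem~\ref{thm:few}.

For (i), by Proposition~\ref{prop:line} only existence remains to be shown. For $w=0$ take $B_0=0$. For $w>0$, take $F(t)=\hat F(t+\alpha^{-1}\log w)$ on $(-\infty,0]$ and extend it by Proposition~\ref{prop:forward}.

For (ii), we may assume that $n$ is constant or tends to infinity. If $n$ is constant and $\cE_N$ fails, then for large $N$ the forest equals the finite linear forest, all of whose candidates are born before $s_N$. If $n\to\infty$, then $\P(\cE_N)\to1$. So it is enough to check tightness and \eqref{eq:old} on $\cE_N$.

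The process agrees with the autonomous one up to time $s_N$. In particular, the candidates whose parent is born by time $s_N$ are the same in both. Also, $s_N-S_N$ is bounded above in probability. So \eqref{eq:old} and the absence of mass at $-\infty$ carry over from the autonomous process seen from $S_N$. For the same reason, the number of these candidates born by time $s_N+T$, divided by $N$, is tight.

Every other candidate born by time $s_N+T$ descends from one of these that is born after $s_N$. Given the set of the latter, their noises are distributed as $\xi$. So each of them has on average at most $U([0,T])$ descendants by time $s_N+T$. Thus $(B^N,\Lambda^N)$ is tight in frame (F3).

By Proposition~\ref{prop:limit}, in any joint limit $(W,B)$ the measure $B$ is a solution on $\R$. For $t<0$, Theorem~\ref{thm:few} gives $F^N(s_N+t)-\hat F(t+s_N-S_N)\to0$ in probability, with $\hat F(-\infty)=0$. Hence $F(t)=\hat F(t+\alpha^{-1}\log W)$ for $t<0$, and $B=B_W$. The convergence of the trees follows from Proposition~\ref{prop:limit}.
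\end{proof}

\subsection{Ancestral lines and final size}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
Under $\int b(s)Q_s\,\diff s$, the coordinate $s_z$ has no atom at $T$. So for each fixed $z\in\N^k$, the corresponding term converges by Theorem~\ref{thm:few}.

Let $c(t)=C(u_t)$. Summed over $z$, the birth times $s_0<\dots<s_k$ on the line from the root to $z$ have intensity
\[
 b(s_0)\,\diff s_0\prod_{j=1}^kc(s_j)\,\tau(\diff s_j-s_{j-1}).
\]
Since $b=c\lambda$, the measure $b(s)\,\diff s\;c(t)\tau(\diff t-s)$ can be written in the variables $t$ and $a=t-s$ as
\[
 b(t)\,\diff t\ \frac{b(t-a)\,\tau(\diff a)}{\lambda(t)}.
\]
Applying this identity $k$ times gives the stated Markov chain. It also shows that the limit has total mass $F(T)$. The measures on the left have mass at most $F^N(S_N+T)$, which converges to $F(T)$. So no mass escapes in the sum over $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:final}]
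Measure time from $S$. Let $q$ be the supremum in the hypothesis, and let $M=\lfloor(F(\infty)+\delta)N\rfloor$. Take $A$ so large that $F(A)>F(\infty)-\delta$. Suppose that at least $M$ individuals are kept, and consider those among the first $M$ that are born after time $2A$. With high probability all of them have a mark at most $q$.

We sort them according to their parent. The parent is an ancestor, or a kept candidate born by time $A$, or one of the first $M$ kept individuals born after time $A$. In the second case the parent gives birth at an age larger than $A$. We apply the law of large numbers to the first class and Lemma~\ref{lem:equi}(ii) to the other two. With $x=\lim n/N$, we obtain, up to terms that vanish in probability,
\[
 F(\infty)+\delta-F(2A)\le x\int_{2A}^\infty h+(F(\infty)+\delta)\,\tau((A,\infty))+qR_0\big(F(\infty)+\delta-F(A)\big).
\]
As $A\to\infty$, the two sides tend to $\delta$ and to $qR_0\delta<\delta$. So the probability that $M$ individuals are kept tends to zero.

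The hypothesis remains true when $\delta$ is decreased. Hence $B^N(\R)\to F(\infty)$, and the mass born after a large time $T$ is small. Both conclusions follow.
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We trap the interacting forest between two forests of independent trees. We may assume that $L>0$. Let $c(t)=C(t,u_t)$. For $\delta>0$, let $c^\pm(t)$ be $c(t)\pm\delta e^{\kappa t}$ truncated to $[0,1]$, where $\kappa$ is chosen below. Prune the trees of the $N$ ancestors with the thresholds $c^\pm$. Let $F^{N,\pm}$ be the distribution functions of the normalised birth measures. Let $F^\pm$ be their means, with densities $b^-\le b\le b^+$.

\emph{The gap between the means.} Let $\bar b=U*h$. For $t>0$ we have $b^\pm=c^\pm\,\tau*b^\pm$, so that
\[
 b^+-b^-\le2\delta e^{\kappa t}\,\bar b+\tau*(b^+-b^-).
\]
Iterating and integrating, for $0\le t\le T$,
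\[
 F^+(t)-F^-(t)\le2\delta e^{\kappa t}\,U([0,T])\int_0^te^{-\kappa(t-s)}\,\bar b(s)\,\diff s.
\]
As $\bar b$ is integrable on $[0,T]$, the last integral tends to zero uniformly in $t\le T$ when $\kappa\to\infty$. We fix $\kappa$, independently of $\delta$, such that $F^+(t)-F^-(t)\le\delta e^{\kappa t}/(2L)$ on $[0,T]$.

\emph{The trap.} Let $X=\max_\pm\sup_{t\le T}\abs{F^{N,\pm}(t)-F^\pm(t)}$, and suppose that $X\le\delta/(4L)$. Assume that, strictly before some time $t\le T$, the interacting forest contains the lower forest and is contained in the upper one. Then
\[
 \dK(B^N[t],u_t)\le F^+(t)-F^-(t)+2X\le\delta e^{\kappa t}/L.
\]
Hence $c^-(t)\le p^N(t)\le c^+(t)$, and the two inclusions persist at time $t$. By induction over the finitely many birth times, they hold up to time $T$. The forest $(\cT'_i)_{i\le N}$ satisfies the same inclusions.

Let $D_N$ be the fraction of indices $i$ for which $\cT^N_i$ and $\cT'_i$ differ by time $T$, plus $\sup_{0\le t\le T}\dK(B^N[t],u_t)$. This fraction is at most $F^{N,+}(T)-F^{N,-}(T)$. We conclude that
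\begin{equation}\label{eq:trap}
 X\le\delta/(4L)\quad\Longrightarrow\quad D_N\le2\delta e^{\kappa T}/L.
\end{equation}

\emph{The fluctuations.} We use a standard symmetrisation argument. Let $Z_i(t)$ be the number of individuals born by time $t$ in the $i$-th tree of the upper (or lower) forest. Let $s_i$ be the birth time of one of the $Z_i(T)$ individuals chosen uniformly, so that $Z_i(t)=Z_i(T)\,\P(s_i\le t\mid Z_i)$ for $t\le T$. Let $\epsilon_i$ be independent random signs. By symmetrisation and Jensen's inequality,
\[
 \E\sup_{t\le T}\Big|\sum_i\big(Z_i(t)-\E Z_i(t)\big)\Big|^p\le2^p\,\E\sup_{t\le T}\Big|\sum_i\epsilon_iZ_i(T)\indic_{\{s_i\le t\}}\Big|^p.
\]
Order the $s_i$ and apply Doob's $\mathrm L^2$ inequality to the signs. The right-hand side is then at most
\[
 4^p\,\E\Big[\Big(\sum_iZ_i(T)^2\Big)^{p/2}\Big]\le4^pN\,\E[\zeta^p].
\]
So $\E[X^p]\le KN^{1-p}$, uniformly in $\delta$. By \eqref{eq:trap}, $\P(D_N>y)\le KN^{1-p}y^{-p}$ for all $y>0$. Integrating gives $\E[D_N]\le KN^{1/p-1}$. The upper bound follows, because the ancestors are exchangeable.

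\emph{Lower bounds.} Let $\cP$ be a unit-rate Poisson process. Then $\tau$ has a bounded density and $\zeta$ has moments of all orders. Let $(u_t)$ be the solution for the constant interaction $1/2$. For $d=\dK$ or $d=\dPr$, set
\[
 C(t,\mu)=\tfrac12+\min\big(\tfrac12,\,d(\mu,u_t)\big).
\]
Then $(u_t)$ is also the solution for $C$. For $d=\dK$ the hypotheses of the theorem hold, and for $d=\dPr$ those of \cite{FS} hold.

Suppose that $d(B^N[t],u_t)\ge e_N$ for all $t\ge0$, where $e_N\in[0,\frac12]$ depends only on the initial ages. The children of ancestor $1$ and their marks form a Poisson process independent of these ages. So ancestor $1$ has no kept child by time $T$ with probability at most $\E[e^{-T(1/2+e_N)}]$. In $\cT'_1$ this probability is $e^{-T/2}$. The total variation distance is therefore at least a positive constant times $\E[e_N]$.

The restriction of $B^N[t]$ to $(t,\infty)$ is the empirical measure of the initial ages, shifted by $t$. For $d=\dK$, let $e_N$ be the distance between $1/2$ and the fraction of initial ages above the median of $g$. Then $\E[e_N]$ is of order $N^{-1/2}$.

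For $d=\dPr$, let $g$ be non-increasing. Consider the ages above $t+1$ that are at distance more than one from the ages of all the ancestors. The $1$-neighbourhood of this set has no $B^N[t]$-mass. Its complement in $(t,\infty)$ has length at most $2N+1$, so its $u_t$-mass is at least $\int_{2N+1}^\infty g$. We may therefore take $e_N=\min(\frac12,\int_{2N+1}^\infty g)$, which tends to zero as slowly as we wish for a suitable $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Annals of Applied Probability}, 1:228--266, 1991.

\bibitem{BallDonnelly}
F.~Ball and P.~Donnelly. Strong approximations for epidemic models. \emph{Stochastic Processes and their Applications}, 55:1--21, 1995.

\bibitem{BCK}
A.~D. Barbour, P.~Chigansky, and F.~C. Klebaner. On the emergence of random initial conditions in fluid limits. \emph{Journal of Applied Probability}, 53, 2016. arXiv:1510.04819.

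\bibitem{BHKK}
A.~D. Barbour, K.~Hamza, H.~Kaspi, and F.~C. Klebaner. Escape from the boundary in Markov population processes. \emph{Advances in Applied Probability}, 47:1190--1211, 2015.

\bibitem{BR}
A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electronic Journal of Probability}, 18:1--30, 2013.

\bibitem{CRT}
W.~Cao, Z.~Ren, and X.~Tan. Quantitative weak propagation of chaos for McKean--Vlasov branching diffusion processes. arXiv:2601.08330, 2026.

\bibitem{Deny}
J.~Deny. Sur l'\'equation de convolution $\mu=\mu\star\sigma$. \emph{S\'eminaire de th\'eorie du potentiel}, 4, expos\'e 5, 1--11, 1959--1960.

\bibitem{Diekmann}
O.~Diekmann. Limiting behaviour in an epidemic model. \emph{Nonlinear Analysis}, 1:459--470, 1977.

\bibitem{DFS}
J.-J. Duchamps, F.~Foutel-Rodier, and E.~Schertzer. General epidemiological models: law of large numbers and contact tracing. \emph{Electronic Journal of Probability}, 28:1--37, 2023.

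\bibitem{FHJK}
J.~Y. Fan, K.~Hamza, P.~Jagers, and F.~C. Klebaner. Convergence of the age structure of general schemes of population processes. \emph{Bernoulli}, 26, 2020. arXiv:1702.08592.

\bibitem{Filippov}
A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{FM}
J.~Fontbona and F.~Mu\~noz-Hern\'andez. Quantitative mean-field limit for interacting branching diffusions. \emph{Electronic Journal of Probability}, 27, 2022.

\bibitem{FS}
F.~Foutel-Rodier and E.~Schertzer. Non-linear branching processes and Crump--Mode--Jagers processes with interaction. arXiv:2511.10517, 2025.

\bibitem{Kallenberg}
O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{Nerman}
O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 57:365--395, 1981.

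\bibitem{NJ}
O.~Nerman and P.~Jagers. The stable doubly infinite pedigree process of supercritical branching populations. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 65:445--460, 1984.

\bibitem{Sznitman}
A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, pages 165--251. Springer, 1991.

\end{thebibliography}

\end{document}
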